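\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand*{\twdfa}{\textsc{2dfa}}
\newcommand*{\twdfas}{\textsc{2dfa}s}
\newcommand*{\ownfa}{\textsc{1nfa}}
\newcommand*{\ownfas}{\textsc{1nfa}s}
\newcommand*{\cfgs}{\textsc{cfg}s}
\newcommand*{\cnfg}{\textsc{Cnfg}}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}
\newcommand{\pgo}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Few}{\mathrm{Few}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Lpoly}{\mathsf{L}/\mathrm{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newenvironment{example}{\begin{ex}\rm}{\end{ex}}

\begin{document}

\title{Parikh Equivalent Two-Way Deterministic Automata of Almost Polynomial Size over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
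\maketitle

\begin{quotation}\small\noindent
\textbf{Abstract.}
Sakoda and Sipser asked how many states a two-way deterministic automaton needs to simulate a one-way
nondeterministic one. When the alphabet is unrestricted, the cost has recently been shown to be exponential.
We prove that this gap almost disappears under Parikh equivalence: each one-way nondeterministic automaton
with $n$ states, over any alphabet, has a Parikh equivalent two-way deterministic automaton with
$n^{\log\log n+O(1)}$ states. The number of states is polynomial when the alphabet has polylogarithmic size.

For each grammar in Chomsky normal form with $h$ variables, over any alphabet, we obtain a Parikh equivalent
two-way deterministic automaton with $2^{O(h)}$ states. This bound is tight.

Finally, we show that the cost for automata is polynomially related to the cost of exact simulation on words
having at most $n$ rearrangements. A superpolynomial lower bound would imply $\NL\not\subseteq\Lpoly$, while
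an $n^{o(\log\log n)}$ upper bound would give a nonuniform improvement of Savitch's simulation for one-way
machines.

\medskip\noindent
\textbf{Keywords:} two-way automaton, context-free grammar, Parikh equivalence, descriptional complexity,
Sakoda--Sipser problem
\end{quotation}

%----------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------

In 1978, Sakoda and Sipser~\cite{SS78} asked whether two-way motion can replace nondeterminism in finite
automata at a polynomial cost in states. For the conversion of one-way nondeterministic automata (\ownfas)
into two-way deterministic automata (\twdfas) they exhibited a complete problem, now called \emph{one-way
liveness}. Its letters are the binary relations on $h$ points, and a word is accepted when the product of its
letters is nonempty. A \ownfa\ with $h+1$ states suffices. An exponential lower bound for sweeping
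deterministic automata was obtained by Sipser~\cite{Sip80}, and a recent preprint~\cite{OAI26} proves that
every \twdfa\ for this language needs $2^{\Omega(h)}$ states.

Lavado, Pighizzini, and Seki~\cite{LPS13} studied the same conversion under \emph{Parikh
equivalence}~\cite{Par66}, which compares languages while disregarding the order of the letters inside words.
They showed that, over a \emph{fixed} alphabet of $m$ letters, each $n$-state \ownfa\ has a Parikh equivalent
\twdfa\ of polynomial size. (They credit this theorem to Geffert; the case $m=1$ is due to
Chrobak~\cite{Chr86}.) Their bound is $n^{O(m^3)}$, and their bound for grammars in Chomsky normal form with
$h$ variables is $2^{O(hm^4)}$. The construction lists the linear sets in a representation of the Parikh
image~\cite{KT10}, and the number of these sets can be $\Omega(n^{m-1})$ for each fixed $m$~\cite{To10}. Thus
the method gives nothing for the large alphabets on which the problem of Sakoda and Sipser is posed. To our
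knowledge, the best bounds independent of the alphabet were those coming from the subset construction:
exponential for automata and doubly exponential for grammars.

\begin{quote}
\emph{Does the exponential gap between \ownfas\ and \twdfas\ survive under Parikh equivalence, when the
alphabet is arbitrary?}
\end{quote}

Our main result is that it does not. Each $n$-state \ownfa\ has a Parikh equivalent \twdfa\ with
\[
n^{\log\log n+O(1)}
\]
states, where the hidden constant is absolute (Theorem~\ref{thm:main}). In particular, this applies to
one-way liveness. For alphabets of at most $(\log n)^c$ letters the bound becomes polynomial
(Theorem~\ref{thm:polylog}). So even for fixed alphabets we obtain something new: a polynomial whose degree
does not depend on the alphabet.

The proof makes no use of semilinear sets. We cut each word into blocks that have just enough rearrangements
to name a state of the \ownfa. Then we rearrange each block so that it names the state in which an accepting
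computation leaves that block. The resulting word carries its own certificate, and a \twdfa\ can check it one
block at a time. The blocks are simple precisely because they have few rearrangements.

In the second part of the paper we apply the same construction to context-free grammars. For each grammar in
Chomsky normal form with $h$ variables we obtain a Parikh equivalent \twdfa\ with $2^{O(h)}$ states, again
with an absolute constant (Theorem~\ref{thm:cfg}). This is optimal.

Finally, we explain the exponent $\log\log n$. We prove that the cost of the Parikh conversion on \emph{all}
words is polynomially related to the cost of the \emph{exact} conversion on the words having at most $n$
rearrangements (Theorem~\ref{thm:equiv}). It follows that the cost is polynomial if $\NL\subseteq\Lpoly$, and
that it is $n^{\Theta(\log\log n)}$ if Savitch's recursion is optimal on short words. We do not prove an
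unconditional superpolynomial lower bound; such a bound would separate $\NL$ from $\Lpoly$.

Several ingredients have precedents. In~\cite{LPS13}, a rearranged prefix of the input selects one linear
set; here the order of the letters is used repeatedly, along the whole input. Storing information in a
permutation is familiar from enumerative coding~\cite{Cov73} and implicit data structures~\cite{Mun86}.
Savitch's recursion~\cite{Sav70} was applied to two-way automata by Geffert, Mereghetti, and
Pighizzini~\cite{GMP03}. The connection between \twdfas\ on short inputs and logarithmic space is due to
Berman and Lingas~\cite{BL77} and Kapoutsis~\cite{Kap14}.

%----------------------------------------------------------------
\section{Preliminaries}
\label{sec:prelim}
%----------------------------------------------------------------

Logarithms are in base $2$. Alphabets are finite and linearly ordered. Unless stated otherwise, the constants
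hidden in the $O$-notation are absolute; in particular they do not depend on the alphabet.

We write $|z|$ for the length of a word $z$ and $|z|_a$ for the number of occurrences of $a$ in $z$. A word is
\emph{unary} if all its letters are equal. A \emph{rearrangement} of $z$ is a word $z'$ with $|z'|_a=|z|_a$
for each letter $a$. Two languages are \emph{Parikh equivalent} if each word of either one has a rearrangement
in the other. For automata and grammars, the term refers to the languages they define.

A \ownfa\ has one initial state and no $\varepsilon$-moves. We write $p\go{z}q$ if it has a path from $p$ to
$q$ labeled by $z$, and
\[
p\pgo{z}q\quad\mbox{if $p\go{z'}q$ for some rearrangement $z'$ of $z$.}
\]
A \twdfa\ has a read-only input between two endmarkers. Its head starts on the cell following the left
endmarker and can move left, move right, or stay. It accepts by entering a final state, where it stops. It is
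\emph{halting} if it has no infinite computation. A \cnfg\ is a context-free grammar in Chomsky normal form.
We shall use two known results.

\begin{theorem}[\cite{GMP07}]\label{thm:halt}
Each $s$-state \twdfa\ has an equivalent halting \twdfa\ with $O(s)$ states.
\end{theorem}

\begin{theorem}[\cite{EGKL11}]\label{thm:egkl}
Each \cnfg\ with $h$ variables has a Parikh equivalent \ownfa\ with at most $\binom{2h+1}{h}\le 4^h$ states.
\end{theorem}

Two parameters of a word will play a central role:
\[
\rho(z)=\frac{|z|!}{\prod_a |z|_a!}\,,\qquad \mu(z)=|z|-\max_a|z|_a\,.
\]
The first is the number of rearrangements of $z$. The second is the number of letters left after deleting all
occurrences of one most frequent letter. Both are invariant under rearrangement.

\begin{lemma}\label{lem:count}
For all words $y,z$ and each letter $c$:
\begin{enumerate}
\item[(i)] $\rho(z)\le\rho(zc)\le(|z|+1)\rho(z)$ and $\mu(z)\le\mu(zc)\le\mu(z)+1$.
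\item[(ii)] $\rho(yz)\ge\rho(y)\rho(z)$. If $z$ contains $d$ different letters, then $\rho(z)\ge d!$.
\item[(iii)] If $z$ is not unary, then $\rho(z)\ge|z|$. Equality holds when $\mu(z)=1$.
\item[(iv)] $\rho(z)\ge 2^{\mu(z)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statement on $\mu$ in (i) is clear, and that on $\rho$ follows from
\begin{equation}\label{eq:ratio}
\rho(zc)=\rho(z)\cdot\frac{|z|+1}{|z|_c+1}\,.
\end{equation}
For (ii), rearrange $y$ and $z$ separately; the second claim follows from (i). For (iii), some letter occurs
$j$ times with $0<j<|z|$, so $\rho(z)\ge\binom{|z|}{j}\ge|z|$; if $\mu(z)=1$, a rearrangement is determined by
the position of one letter. For (iv), let $a$ be a most frequent letter and $j=|z|_a$. Start from $a^j$ and
append the other $\mu(z)$ letters one at a time. When we append a letter that already occurs $i<j$ times,
by~(\ref{eq:ratio}) the value of $\rho$ is multiplied by at least $(j+i+1)/(i+1)\ge2$.
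\end{proof}

A \emph{pattern} with $d$ symbols is a word $\pi$ over $\{1,\ldots,d\}$ in which each symbol occurs. We write
$\pi[a_1,\ldots,a_d]$ for the word obtained by replacing each symbol $i$ by the letter $a_i$. Each word $z$ is
uniquely of the form $\pi[a_1,\ldots,a_d]$ with $a_1<\cdots<a_d$, and we call $\pi$ \emph{the pattern of} $z$.
The \emph{rank} of $z$ is the number of its rearrangements that precede it lexicographically. A word and its
pattern have the same $\rho$, the same $\mu$, and the same rank.

Given $n\ge2$, we call a pattern $\pi$ \emph{small} if $|\pi|\le n^2$ and $\rho(\pi)\le n^4$.

\begin{lemma}\label{lem:patterns}
There are $n^{O(1)}$ small patterns, and each of them satisfies $\mu(\pi)\le4\log n$.
\end{lemma}
\begin{proof}
The inequality follows from Lemma~\ref{lem:count}(iv). A nonempty pattern is determined by its length, one
most frequent symbol, the sequence of the multiplicities of the other symbols, and its rank. There are $2^k$
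sequences of positive integers with sum at most $k$. Hence these four items can be chosen in at most
$n^2\cdot n^2\cdot n^4\cdot n^4$ ways.
\end{proof}

%----------------------------------------------------------------
\subsection{Preliminary constructions}
\label{sec:constructions}
%----------------------------------------------------------------

We collect here some elementary tools. The first allows us to identify letters that behave in the same way.

\begin{lemma}\label{lem:merge}
Let $\eta:\Sigma\to\Sigma_1$ be a surjection, extended letter by letter to words, and let
$L=\eta^{-1}(L_1)$. If a \twdfa\ $B_1$ is Parikh equivalent to $L_1$, then the \twdfa\ $B$ that simulates
$B_1$, reading each letter $a$ as $\eta(a)$, is Parikh equivalent to $L$.
\end{lemma}
\begin{proof}
The rearrangements of $\eta(w)$ are exactly the images of the rearrangements of $w$. So $w$ has a
rearrangement in $L$ if and only if $\eta(w)$ has one in $L_1$. Likewise, $w$ has a rearrangement accepted by
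$B$ if and only if $\eta(w)$ has one accepted by $B_1$.
\end{proof}

For an $n$-state \ownfa, we can take $\eta(a)=\{(p,q)\mid p\go{a}q\}$. Hence \emph{we may always assume that
the alphabet has at most $2^{n^2}$ letters}.

The second tool is a variant of the usual pumping argument for unary automata (cf.~\cite{Chr86}).

\begin{lemma}\label{lem:pump}
Consider an $n$-state \ownfa, a letter $a$, a word $y$ with $|y|\le2$ and $|y|_a=0$, and an integer
$J\ge6n^2$. Then $p\pgo{a^Jy}q$ if and only if there are a state $r$, integers $1\le d\le n$ and
$0\le J_1,J_2<3n^2$, and a rearrangement $y_1y_2$ of $y$, such that
\[
p\pgo{a^{J_1}y_1}r\,,\qquad r\go{a^d}r\,,\qquad r\pgo{a^{J_2}y_2}q\,,\qquad J_1+J_2\equiv J\pmod d\,.
\]
\end{lemma}
\begin{proof}
If the conditions hold, insert $(J-J_1-J_2)/d$ copies of the loop at $r$.

Conversely, consider a path from $p$ to $q$ labeled by a rearrangement of $a^Jy$. It reads at least
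$J/3\ge n$ consecutive $a$'s, so it visits a state $r$ with $r\go{a^d}r$ for some $1\le d\le n$. Split the
path at this visit. In each of the two parts, annotate each point with its state, the number of $a$'s read so
far modulo $d$, and the number of other letters read so far. There are at most $3n^2$ annotations. Between two
points with the same annotation the path reads only $a$'s, and their number is a multiple of $d$. Deleting
such portions, we reduce each part to fewer than $3n^2$ transitions.
\end{proof}

\paragraph{Programs.}
A \emph{program} with $d$ inputs over $\Sigma$ is a multiway branching program. It has a start node and two
sinks, \emph{yes} and \emph{no}. Each other node is labeled by an index $i\in\{1,\ldots,d\}$ and has one
outgoing edge for each letter. On input $(a_1,\ldots,a_d)\in\Sigma^d$, from a node labeled by $i$ the
computation follows the edge of $a_i$. We allow cycles, but require that a sink is reached on each input. The
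\emph{size} is the number of nodes other than the sinks. By redirecting the edges that enter a sink, we can
compute a conjunction or a disjunction of programs with size equal to the sum of their sizes.

A halting $s$-state \twdfa, restricted to the inputs $\pi[a_1,\ldots,a_d]$ for a fixed nonempty pattern $\pi$,
gives a program of size at most $s(|\pi|+2)$. Its nodes are the pairs consisting of a state and a head
position.

\paragraph{Describing two-way automata.}
We describe \twdfas\ as procedures with finitely many variables, stored in the finite control. The number of
states is at most a constant times the product of the numbers of values of the variables. We say that a
procedure has \emph{polynomial cost} if this product is $n^{O(1)}$. Nesting a bounded number of such
procedures preserves polynomial cost. Any function of the variables and of the scanned symbol can be evaluated
in one step.

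A letter from an alphabet of size $2^{n^2}$ is too large to be stored. However, \emph{two letters at distance
$n^{O(1)}$ on the tape can be compared at polynomial cost}. We assign to the letters codes of $n^2$ bits,
respecting their order. The automaton goes back and forth between the two cells, carrying the index of a bit
and the value of that bit.

%----------------------------------------------------------------
\section{Recording a computation in the order of the letters}
\label{sec:record}
%----------------------------------------------------------------

This section contains the construction on which all our upper bounds rest. Let $A$ be a \ownfa\ with state set
$Q=\{0,\ldots,n-1\}$, where $n\ge2$, initial state $q_0$, and set of final states $F$.

We call a word $z$ \emph{light} if
\[
\mu(z)\le1\quad\mbox{or}\quad\rho(z)<n^2.
\]
Rearrangements of light words are light and, by Lemma~\ref{lem:count}(i), so are their prefixes. A
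\emph{block} is a word $ze$, where $e$ is a letter, such that $z$ is light and $ze$ is not. The \emph{label}
of this block is the state
\[
\lambda(ze)=(\mbox{rank of }z)\bmod n\,.
\]
Each word $w$ has a unique factorization
\begin{equation}\label{eq:fact}
w=u_1u_2\cdots u_k\,v\qquad(k\ge0),
\end{equation}
where $u_1,\ldots,u_k$ are blocks and $v$ is light. Indeed, if $w$ is light then no prefix of $w$ is a block.
Otherwise, the only prefix of $w$ that is a block is its shortest prefix which is not light. We call $v$ the
\emph{tail}, and we refer to the blocks and the tail as the \emph{pieces} of $w$.

\begin{example}
Let $n=3$ and $a<b<c<d$. The word $abcd$ is a block, since $\rho(abc)=6$, while $\rho(abcd)=24$ and
$\mu(abcd)=3$. Keeping the last letter in place, we obtain the six blocks
\[
abcd,\quad acbd,\quad bacd,\quad bcad,\quad cabd,\quad cbad\,,
\]
with labels $0,1,2,0,1,2$. Suppose that a computation of $A$ reads $abcd$ and arrives in state $2$. We can
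record this by writing $bacd$ instead. The original order is lost, but we shall only need to know that
\emph{some} order leads to state $2$.

Blocks can be arbitrarily long. For instance, $a^{100}ba^7c$ is a block with label $7\bmod 3=1$. To record
state $0$ we can replace it by $a^{101}ba^6c$.\qed
\end{example}

\begin{lemma}\label{lem:label}
For each block $u$ and each state $q$, some rearrangement of $u$ is a block with label $q$.
\end{lemma}
\begin{proof}
Let $u=ze$. For each rearrangement $z'$ of $z$, the word $z'e$ is a block. So it is enough to prove that
$\rho(z)\ge n$. Since $ze$ is not light, $\mu(ze)\ge2$. Hence $z$ is not unary, and $|z|\le\rho(z)$. By
Lemma~\ref{lem:count}(i),
\[
n^2\le\rho(ze)\le(|z|+1)\rho(z)\le(\rho(z)+1)\rho(z)\,,
\]
which is impossible if $\rho(z)\le n-1$.
\end{proof}

Let $\widehat L$ be the set of the words whose factorization~(\ref{eq:fact}) satisfies
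\begin{equation}\label{eq:chain}
q_0\pgo{u_1}\lambda(u_1)\pgo{u_2}\lambda(u_2)\pgo{u_3}\cdots\pgo{u_k}\lambda(u_k)\pgo{v}f
\qquad\mbox{for some }f\in F.
\end{equation}
For $k=0$, the condition is $q_0\pgo{v}f$.

\begin{lemma}\label{lem:equiv}
The language $\widehat L$ is Parikh equivalent to $L(A)$.
\end{lemma}
\begin{proof}
If a word satisfies~(\ref{eq:chain}), then by rearranging each of its pieces we obtain a word accepted by $A$.

Conversely, let $w=u_1\cdots u_kv\in L(A)$. Fix an accepting path on $w$, and let $q_i$ be its state after
$u_1\cdots u_i$. By Lemma~\ref{lem:label}, each $u_i$ has a rearrangement $u'_i$ that is a block with label
$q_i$. By uniqueness, $u'_1\cdots u'_kv$ is the factorization of this rearrangement of $w$. It
satisfies~(\ref{eq:chain}), because $q_{i-1}\go{u_i}q_i$ implies $q_{i-1}\pgo{u'_i}q_i$.
\end{proof}

Each condition in~(\ref{eq:chain}) involves only one piece and the label of the preceding block. We now show
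that, to check all of them, it suffices to be able to handle small patterns.

\begin{theorem}\label{thm:reduction}
Let $A$ be an $n$-state \ownfa, $n\ge2$, over an alphabet $\Sigma$ of at most $2^{n^2}$ letters, and let
$t\ge1$. Suppose that for all states $p,q$ and each small pattern $\pi$, with $d$ symbols, there is a program
of size at most $t$ that decides, on input $(a_1,\ldots,a_d)\in\Sigma^d$, whether
\[
p\pgo{\pi[a_1,\ldots,a_d]}q\,.
\]
Then $A$ has a Parikh equivalent halting \twdfa\ with $n^{O(1)}\cdot t$ states.
\end{theorem}
\begin{proof}
We build a \twdfa\ $B$ accepting $\widehat L$. It works in phases, one for each piece of the input. At the
beginning of a phase, its head is at the beginning of the unprocessed suffix $s$, and it stores a state $p$ of
$A$. Initially $p=q_0$.

If the next piece is a block $u$, then $B$ computes $q=\lambda(u)$ and tests whether $p\pgo{u}q$. If the test
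fails, it rejects. Otherwise it replaces $p$ by $q$ and moves to the cell following $u$. If the next piece is
the tail $v$, then $B$ tests $p\pgo{v}f$ for each $f\in F$ in turn, and accepts if and only if one of these
tests succeeds. It remains to implement a phase.

\medskip\noindent
\emph{Classifying the piece.}
The automaton reads $s$ from left to right, storing the pattern of the prefix read so far. To update the
pattern, it compares the new letter with the previous ones. It stops as soon as one of the following happens:
\begin{enumerate}
\item\label{c:block} The prefix is not light. Then this prefix is the next block.
\item\label{c:tail} The right endmarker is reached. Then $s$ is the tail.
\item\label{c:long} The prefix has length $n^2$ and is light.
\end{enumerate}
A light word $z$ with $|z|<n^2$ has $\rho(z)<n^2$: when $\mu(z)\le1$, this is because
$\rho(z)\le\max(1,|z|)$. Hence, by Lemma~\ref{lem:count}(i), each pattern stored during this scan is small. By
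Lemma~\ref{lem:patterns}, the scan has polynomial cost.

\medskip\noindent
\emph{Short pieces.}
In cases~\ref{c:block} and~\ref{c:tail}, the automaton knows the pattern $\pi$ of the piece, which determines
the label in the case of a block. It keeps track of the position of its head within the piece, and it
simulates the program for $(p,q,\pi)$, where $q$ is the label or a final state. For this, it stores the number
of the current node. At a node labeled by $i$, it moves to the first position where $\pi$ has the symbol $i$,
and obtains the next node from the scanned letter. This is the only place where the factor $t$ arises.

\medskip\noindent
\emph{The form of long pieces.}
In case~\ref{c:long}, the prefix $z$ of length $n^2$ has $\mu(z)\le1$, by Lemma~\ref{lem:count}(iii). So some
letter $a$ occurs in $z$ at least $n^2-1\ge3$ times. A longer prefix of $s$ with at most one letter other than
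$a$ is light. A prefix with two or more such letters has $\mu\ge2$ and $\rho\ge n^2$, so it is not light. Thus
the piece is either a block
\[
a^jca^{j'}e\qquad(c\ne a,\ e\ne a),
\]
or a tail of the form $a^j$ or $a^jca^{j'}$. The automaton can recognize the letters different from $a$ during
a scan of the piece. The stored pattern identifies them among the first $n^2$ cells, and each later cell is
compared with the nearest $a$ on its left, which is at distance at most $2$.

\medskip\noindent
\emph{Returning to the beginning of a long piece.}
Call a border between two adjacent cells a \emph{change} if the cells contain different symbols, endmarkers
included. Changes can be recognized at polynomial cost. Each block contains a change, since it is not unary.
Moreover, each block either has length at most $n^2$ or has the form displayed above. In both cases its
longest unary suffix has length at most $n^2$. Hence there is a change at the left border of $s$, or at most
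$n^2$ cells before it. This also holds in the first phase, because of the left endmarker.

Before leaving the first $n^2$ cells of $s$, the automaton finds the nearest such change and stores its
distance from the beginning of $s$. During the rest of the phase it counts the changes lying between this one
and its head. The count is bounded by a constant, because of the form of the piece. So $B$ can return to the
beginning of $s$, and scan the piece again, as often as it needs.

\medskip\noindent
\emph{Testing a long piece.}
The rank of $a^jca^{j'}$ is $j$ if $c<a$, and $j'$ if $c>a$. So the label of a long block is obtained by
comparing $c$ with an adjacent $a$ and counting modulo $n$.

The piece is a rearrangement of $a^Jy$, where $|y|\le2$ and $|y|_a=0$. In one scan, $B$ can compute
$\min(J,6n^2)$, or $J\bmod d$ for a given $d\le n$, or reach any letter of $y$, or reach an occurrence of $a$.

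Given states $p',q'$, an integer $J'<6n^2$, and a word $y'$ formed by some of the letters of $y$, the automaton
can decide whether $p'\pgo{a^{J'}y'}q'$ at polynomial cost. For example, when $|y'|=2$, it tries both orders
$c_1c_2$ of $y'$, all words $a^{j_0}c_1a^{j_1}c_2a^{j_2}$ with $j_0+j_1+j_2=J'$, and all choices of the four
intermediate states. Each of the five conditions to be checked depends only on stored values and on one
letter. It is therefore evaluated in one step, with the head on that letter. The cases $|y'|<2$ are simpler.

If $J<6n^2$, this procedure performs the required test directly. Otherwise, $B$ tries all the choices of
$r,d,J_1,J_2,y_1,y_2$ in Lemma~\ref{lem:pump} and checks the four conditions stated there.

\medskip
Apart from the number of a program node, a phase has polynomial cost. Each phase terminates, and each phase
but the last consumes a nonempty block. So $B$ is halting and has $n^{O(1)}\cdot t$ states. By
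Lemma~\ref{lem:equiv}, it is Parikh equivalent to $A$.
\end{proof}

%----------------------------------------------------------------
\section{From \ownfas\ to Parikh equivalent \twdfas}
\label{sec:nfa}
%----------------------------------------------------------------

We now build the programs required by Theorem~\ref{thm:reduction}. A small pattern can have length $n^2$, so a
direct use of Savitch's recursion would give size $n^{O(\log n)}$. However, a small pattern splits into
$O(\log n)$ unary factors, and one query is enough to handle each of them. This reduces the depth of the
recursion to $\log\log n+O(1)$. Over a small alphabet we can use fewer and longer factors.

\begin{lemma}\label{lem:savitch}
Let $A$ be an $n$-state \ownfa\ over $m$ letters, $n\ge2$, let $g\ge1$ be an integer, and put
\[
\gamma=1+\frac{8\log n}{\log\,(g+1)!}\,.
\]
Then the programs required by Theorem~\ref{thm:reduction} exist with
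$t\le\gamma\,n^{5+\log\gamma}\,g\,m^{g-1}$.
\end{lemma}
\begin{proof}
The empty pattern needs no query. Let $\pi$ be a nonempty small pattern, and let $\sigma$ be one of its
rearrangements. We first build a program that decides whether $p\go{\sigma[a_1,\ldots,a_d]}q$.

Cut $\sigma$ greedily, from left to right, into maximal factors containing at most $g$ different symbols. Let
$k$ be the number of factors. Any two consecutive factors together contain at least $g+1$ different symbols.
By Lemma~\ref{lem:count}(i) and (ii),
\[
\bigl((g+1)!\bigr)^{\lfloor k/2\rfloor}\le\rho(\sigma)\le n^4,
\]
so $k\le\gamma$.

Let $T(j)$ be the size sufficient to decide, for any two given states and any $j$ consecutive factors, whether
$A$ has a path between those states on the corresponding part of $\sigma[a_1,\ldots,a_d]$. A single factor
depends on at most $g$ inputs. A decision tree that reads all of them gives
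\[
T(1)\le1+m+\cdots+m^{g-1}\le g\,m^{g-1}.
\]
For $j\ge2$, we take the disjunction, over the $n$ possible middle states, of the conjunction of the programs
for the two halves. This gives
\[
T(j)\le n\bigl(T(\lceil j/2\rceil)+T(\lfloor j/2\rfloor)\bigr)\,.
\]
By induction, $T(j)\le j\,n^{\lceil\log j\rceil}\,g\,m^{g-1}$. In particular,
$T(k)\le\gamma\,n^{1+\log\gamma}\,g\,m^{g-1}$.

The rearrangements of $\pi[a_1,\ldots,a_d]$ are exactly the words $\sigma[a_1,\ldots,a_d]$. So we conclude by
taking the disjunction over the at most $n^4$ choices of $\sigma$.
\end{proof}

For $g=1$, the size of the alphabet disappears from this bound. This gives our main result.

\begin{theorem}\label{thm:main}
For each $n$-state \ownfa, $n\ge2$, over an arbitrary alphabet, there exists a Parikh equivalent halting
\twdfa\ with $n^{\log\log n+O(1)}$ states.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:merge}, we may assume that the alphabet has at most $2^{n^2}$ letters. We apply
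Lemma~\ref{lem:savitch} with $g=1$. Then $\gamma=1+8\log n\le9\log n$, hence $t\le n^{\log\log n+O(1)}$. The
statement follows from Theorem~\ref{thm:reduction}.
\end{proof}

\begin{theorem}\label{thm:polylog}
For each $n$-state \ownfa\ over $m$ letters, with $n\ge4$ and $2\le m\le2^{\sqrt{\log n}}$, there exists a
Parikh equivalent halting \twdfa\ with
\[
n^{\log\left(1+\frac{\log m}{\log\log n}\right)+O(1)}
\]
states. In particular, for each constant $c\ge1$, the cost is polynomial in $n$ for alphabets of at most
$(\log n)^c$ letters, with degree $\log c+O(1)$.
\end{theorem}
\begin{proof}
Take $g=1+\lfloor\log n/\log m\rfloor$. Then $m^{g-1}\le n$ and $g+1\ge\log n/\log m\ge\sqrt{\log n}$. Using
$r!\ge r^{r/2}$, we get
\[
\log\,(g+1)!\ge\frac{\log n\cdot\log\log n}{4\log m}\,,\qquad\mbox{hence}\qquad
\gamma\le1+\frac{32\log m}{\log\log n}\,.
\]
Since $\gamma$ and $g$ are $O(\log n)$, the bound follows from Lemma~\ref{lem:savitch} and
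Theorem~\ref{thm:reduction}. For the last statement, observe that $(\log n)^c\le2^{\sqrt{\log n}}$ for all
sufficiently large $n$. The remaining values of $n$ affect only a multiplicative constant depending on $c$.
\end{proof}

Each fixed alphabet has at most $\log n$ letters when $n$ is large. Thus the degree $O(m^3)$ obtained
in~\cite{LPS13} can be replaced by an absolute constant. We also observe that, when the alphabet has
$n^{O(1)}$ letters, the bound of Theorem~\ref{thm:main} holds for the size of the whole transition table, and
not only for the number of states.

%----------------------------------------------------------------
\section{From \cfgs\ to Parikh equivalent \twdfas}
\label{sec:cfg}
%----------------------------------------------------------------

Theorems~\ref{thm:egkl} and~\ref{thm:main} together convert a \cnfg\ with $h$ variables into a Parikh
equivalent \twdfa\ with $2^{O(h\log h)}$ states. We can remove the factor $\log h$. A grammar distinguishes
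letters only through the variables that produce them, and this allows us to replace Savitch's recursion by a
matching test.

\begin{theorem}\label{thm:cfg}
For each \cnfg\ with $h$ variables, over an arbitrary alphabet, there exists a Parikh equivalent halting
\twdfa\ with $2^{O(h)}$ states. This bound is tight.
\end{theorem}
\begin{proof}
Let $G$ be the grammar and $V$ its set of variables. For each letter $a$, let $V_a$ be the set of the
variables $X$ for which $X\to a$ is a production. By Lemma~\ref{lem:merge}, we may identify letters having the
same set $V_a$. Hence we assume that there are at most $2^h$ letters.

For each $X\in V$, introduce a new terminal $\overline X$. Let $G'$ be obtained from $G$ by deleting all the
productions of the form $X\to a$ and adding $X\to\overline X$ for each $X\in V$. The words of $L(G)$ are
exactly those obtained from the words of $L(G')$ by replacing each occurrence of a terminal $\overline X$ by
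some letter $a$ with $X\in V_a$.

By Theorem~\ref{thm:egkl}, there is a \ownfa\ $A'$ Parikh equivalent to $G'$. Adding useless states, we assume
that it has exactly $n=4^h$ states. Let $A$ be obtained from $A'$ by replacing each transition on
$\overline X$ by transitions on all the letters $a$ with $X\in V_a$. These replacements of letters commute
with rearrangement, so $A$ is Parikh equivalent to $G$. By Theorem~\ref{thm:reduction}, it is enough to build
programs of size $2^{O(h)}$ for $A$.

Fix states $p,q$ and a nonempty small pattern $\pi$. Choose a most frequent symbol of $\pi$, and let $J$ be
its multiplicity. On a given input, let $a$ be the letter assigned to this symbol, and let $b_1,\ldots,b_k$ be
the letters in the other positions. Here $k=\mu(\pi)\le8h$, by Lemma~\ref{lem:patterns}. By the definition of
$A$, we have $p\pgo{a^Jb_1\cdots b_k}q$ if and only if some multiset $M$ of $k$ variables satisfies the
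following two conditions:
\begin{enumerate}
\item\label{m:match} The elements of $M$ can be listed as $X_1,\ldots,X_k$ with $X_i\in V_{b_i}$ for each $i$.
\item\label{m:path} The automaton $A'$ has a path from $p$ to $q$ which reads, in some order, one terminal
$\overline X$ for each element $X$ of $M$, and $J$ further terminals from $\{\overline Y\mid Y\in V_a\}$.
\end{enumerate}
There are $\binom{h+k-1}{k}\le2^{9h}$ such multisets. Fix one of them. Since $p$, $q$, $J$, and $M$ are fixed,
condition~\ref{m:path} depends only on $a$, and it is decided by a single node.

By Hall's marriage theorem, condition~\ref{m:match} holds if and only if, for each $U\subseteq V$, the number
of indices $i$ with $V_{b_i}\subseteq U$ is at most the number of elements of $M$ lying in $U$, counted with
multiplicity. For a fixed $U$, this inequality is checked with at most $k(k+1)$ nodes, by querying
$b_1,\ldots,b_k$ and counting. Taking the conjunction over all $U$ and with condition~\ref{m:path}, and then
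the disjunction over all $M$, we obtain a program of size at most
\[
2^{9h}\bigl(1+2^hk(k+1)\bigr)=2^{O(h)}.
\]

Tightness holds already for one letter, where Parikh equivalence coincides with equality. The productions
$X_0\to a$ and $X_j\to X_{j-1}X_{j-1}$, for $1\le j<h$, generate from $X_{h-1}$ only the word $a^H$, with
$H=2^{h-1}$. A \twdfa\ with $s<H$ states repeats a state, at two cells at distance at most $s$, in each
complete traversal of $a^H$. By the standard pumping argument, if it accepts $a^H$ then it also accepts
$a^{H+s!}$. Hence $2^{h-1}$ states are necessary.
\end{proof}

%----------------------------------------------------------------
\section{On the optimality of the conversion of \ownfas}
\label{sec:optimal}
%----------------------------------------------------------------

The only superpolynomial factor in Theorem~\ref{thm:main} comes from an exact simulation on words having few
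rearrangements. In this section we prove that every conversion has to pay for such a simulation. We compare
two nondecreasing functions, both defined with respect to all alphabets:
\begin{itemize}
\item $\Par(n)$ is the least $s$ such that each \ownfa\ with at most $n$ states has a Parikh equivalent
\twdfa\ with at most $s$ states.
\item $\Few(n)$ is the least $s$ such that, for each \ownfa\ with at most $n$ states, some \twdfa\ with at
most $s$ states agrees with it on all the words $w$ with $\rho(w)\le n$.
\end{itemize}

\begin{lemma}\label{lem:converse}
Let $A$ be an $n$-state \ownfa\ over $\Sigma$, and let $\pi$ be a pattern of length $\ell\ge1$ with $d$
symbols. There is a program of size
\[
O\bigl(\rho(\pi)\cdot\ell\cdot\Par(n(\ell+1))\bigr)
\]
that decides, on input $(a_1,\ldots,a_d)$, whether $A$ accepts $\pi[a_1,\ldots,a_d]$.
\end{lemma}
\begin{proof}
Consider the alphabet $\{1,\ldots,d\}\times\Sigma$. A \ownfa\ $A_\pi$ with $n(\ell+1)$ states can check that
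the first components of its input spell $\pi$ and that the second components spell a word of $L(A)$. By
Theorem~\ref{thm:halt}, it has a Parikh equivalent halting \twdfa\ $B$ with $O(\Par(n(\ell+1)))$ states.

Given $(a_1,\ldots,a_d)$, put $u_\sigma=\sigma[(1,a_1),\ldots,(d,a_d)]$ for each rearrangement $\sigma$ of
$\pi$. These are all the rearrangements of $u_\pi$. Among them, $A_\pi$ can accept only $u_\pi$, and it does
so exactly when $A$ accepts $\pi[a_1,\ldots,a_d]$. By Parikh equivalence, this happens if and only if $B$
accepts some $u_\sigma$. For each $\sigma$, the automaton $B$ gives a program in $a_1,\ldots,a_d$, as explained
in Section~\ref{sec:constructions}. We take the disjunction of these $\rho(\pi)$ programs.
\end{proof}

\begin{theorem}\label{thm:equiv}
For each $n\ge2$,
\[
\Par(n)\le n^{O(1)}\cdot\Few(n^4)\qquad\mbox{and}\qquad\Few(n)\le n^{O(1)}\cdot\Par(n^2+n)\,.
\]
\end{theorem}
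\begin{proof}
Let $A$ be a \ownfa\ with $n$ states. We may assume that it has at most $2^{n^2}$ letters. For the first
inequality this follows from Lemma~\ref{lem:merge}. For the second, we note that identifying letters does not
increase the number of rearrangements of a word.

Fix states $p,q$, and consider $A$ with initial state $p$ and unique final state $q$. Some halting \twdfa\
with $O(\Few(n^4))$ states agrees with this automaton on all the words having at most $n^4$ rearrangements.
These include $\sigma[a_1,\ldots,a_d]$ for each rearrangement $\sigma$ of a small pattern $\pi$. So, for each
such $\sigma$, we have a program of size $O(n^2\Few(n^4))$ deciding whether
$p\go{\sigma[a_1,\ldots,a_d]}q$. Taking the disjunction over $\sigma$ and applying
Theorem~\ref{thm:reduction}, we obtain the first inequality.

For the second, we build a \twdfa\ that first checks whether its input $w$ is unary, by comparing adjacent
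letters. If so, it decides whether $w\in L(A)$ at polynomial cost, using the test for long pieces in the proof
of Theorem~\ref{thm:reduction} with $y=\varepsilon$. (The empty word is treated separately.) If $w$ is not
unary and $\rho(w)\le n$, then $|w|\le n$, by Lemma~\ref{lem:count}(iii). In this case the automaton computes
the pattern of $w$, which is small, and simulates the program of Lemma~\ref{lem:converse}. It rejects any
nonunary input having a prefix with more than $n$ letters or more than $n$ rearrangements.
\end{proof}

We give two consequences. The first shows that no superpolynomial lower bound can be proved for $\Par$ without
separating $\mathsf L$ from $\NL$. Its proof follows the idea of~\cite{BL77,Kap14}.

\begin{corollary}\label{cor:nl}
If $\NL\subseteq\Lpoly$, then $\Par(n)=n^{O(1)}$.
\end{corollary}
\begin{proof}
Under the hypothesis, reachability in directed graphs given by adjacency matrices has Boolean branching
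programs of polynomial size. Let $\sigma$ be a rearrangement of a small pattern. Whether
$p\go{\sigma[a_1,\ldots,a_d]}q$ is a reachability question in a graph with vertex set
$Q\times\{0,\ldots,|\sigma|\}$, where the presence of each edge depends on at most one of the letters $a_i$.
Hence it is decided by a program of size $n^{O(1)}$. We take the disjunction over $\sigma$ and apply
Lemma~\ref{lem:merge} and Theorem~\ref{thm:reduction}.
\end{proof}

In the opposite direction, consider the pattern $12\cdots\ell$ with $\ell=\lfloor\log n/\log\log n\rfloor$. It
has $\ell!\le n$ rearrangements. By Lemma~\ref{lem:converse}, the acceptance of words of length $\ell$ by an
$n$-state \ownfa\ is decided by a program of size $n^{O(1)}\Par(n^2)$. Savitch's recursion gives size
$n^{\log\ell+O(1)}$ for this problem. If it is optimal up to a constant factor in the exponent, then
\[
\Par(n)=n^{\Theta(\log\log n)}.
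\]

The same argument can be stated for Turing machines. Consider a nondeterministic machine with a one-way binary
input, working in space $O(N^{2/3})$ on inputs of length $N$. Savitch's method gives deterministic branching
programs of size $2^{O(N^{2/3}\log N)}$ for its language, and we know of no better general bound.

\begin{corollary}\label{cor:savitch}
If $\Par(n)=n^{o(\log\log n)}$, then the language of each such machine has deterministic Boolean branching
programs of size $2^{o(N^{2/3}\log N)}$. If $\Par(n)=n^{O(1)}$, then it has such programs of size
$2^{O(N^{2/3})}$.
\end{corollary}
\begin{proof}
In this proof the constants may depend on the machine. Put $S=\lceil N^{2/3}\rceil$. Cut the input into
$\ell=\lceil N/S\rceil$ strings of at most $S$ bits, and view each string as one letter. On these letters the
machine acts as a \ownfa\ with $2^{O(S)}$ states, given by its configurations. Since $\ell!=2^{O(S)}$,
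Lemma~\ref{lem:converse}, applied to the pattern $12\cdots\ell$, gives a program of size
$2^{O(S)}\Par(2^{O(S)})$.

We replace each node by a binary decision tree with fewer than $2^S$ internal nodes, which reads the queried
letter. Then we remove the cycles by adding a step counter, which at most squares the size. For
$n=2^{\Theta(S)}$ we have $n^{o(\log\log n)}=2^{o(S\log S)}$, and both statements follow.
\end{proof}

%----------------------------------------------------------------
\section{Conclusion}
%----------------------------------------------------------------

Over arbitrary alphabets, replacing a \ownfa\ by an equivalent \twdfa\ costs exponentially many
states~\cite{OAI26}. We have shown that $n^{\log\log n+O(1)}$ states are enough if we ask only for Parikh
equivalence. The reason is that a word with many rearrangements has room to record a computation. Up to a
polynomial, the whole remaining cost is due to the words that have few rearrangements. For grammars in Chomsky
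normal form, the cost is $2^{\Theta(h)}$ over every alphabet.

Two questions remain open. The first is whether the exponent $\log\log n$ is necessary. By
Corollaries~\ref{cor:nl} and~\ref{cor:savitch}, either answer would have consequences for space complexity.

The second concerns \emph{two-way} nondeterministic automata. In the unary case they can be determinized with
$n^{O(\log n)}$ states~\cite{GMP03}, and a polynomial bound would imply $\NL\subseteq\Lpoly$~\cite{KP15}. We do
not know whether a quasipolynomial bound holds under Parikh equivalence for larger alphabets. Our construction
does not give one, because a two-way computation can cross a block many times, and all the crossings must use
the same rearrangement of that block.

%----------------------------------------------------------------
\end{document}
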